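# Deformations of generalized Kähler structures with constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stability theorem for constant scalar curvature in generalized Kähler geometry. Let $(X,\alpha)$ be a compact manifold with a Kähler class, sufficiently close to a pair which admits a constant scalar curvature Kähler (cscK) metric. We show that every Poisson K-polystable Poisson structure which pairs trivially with holomorphic 2-forms is, after scaling by any small nonzero constant, the Poisson tensor of a generalized Kähler structure of constant scalar curvature in the class $\alpha$. This is the existence half of the semiclassical Yau–Tian–Donaldson conjecture of Apostolov, Pym and Streets on a neighbourhood of every cscK manifold. The pair $(X,\alpha)$ may be K-unstable, and we obtain examples in Kähler classes with nonzero Futaki invariant.

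## 0 Introduction

Goto [Go1] carried the stability theorem of Kodaira and Spencer over to generalized Kähler geometry. As a consequence, a holomorphic Poisson structure $\sigma$ on a compact Kähler manifold $X$ gives generalized Kähler structures with Poisson tensor $\lambda\sigma$ for small $\lambda$ (see also [Gu]). These structures depend on an arbitrary function, and one would like to single out a canonical one. Boulanger [Bo] and Goto [Go2] introduced a generalized scalar curvature as a moment map, and Apostolov, Streets and Ustinovskiy [ASU] expressed it in bihermitian terms. When it is constant we speak of a *cscGK structure*.

Apostolov, Pym and Streets [APS] defined Poisson K-polystability and proposed the following *semiclassical Yau–Tian–Donaldson conjecture*: a triple $(X,\sigma,\alpha)$, with $\alpha$ a Kähler class, is Poisson K-polystable if and only if $\alpha$ contains a cscGK structure with Poisson tensor $\lambda\sigma$ for all small $\lambda$.

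Existence has been established for cscK manifolds without holomorphic vector fields [Go3], for invariant Poisson structures on toric cscK manifolds [ASU], and for Kähler–Einstein Fano manifolds in the anticanonical class [APS, Theorem 1]. In each case $\alpha$ already contains a cscK metric. The conjecture predicts more, namely that a Poisson structure can remove the obstruction to a canonical metric.

Holomorphic 2-forms impose one further condition. The class $\alpha$ contains no generalized Kähler structure with Poisson tensor $\sigma$ unless
$$\langle\sigma,\eta\rangle=0\quad\text{for all }\eta\in H^0(X,\Omega^2)\tag{$*$}$$
(Lemma 1.2). This holds automatically if $h^{2,0}(X)=0$ or if $\sigma$ has a zero. Our main result is the following.

**Theorem 5.2.** *Let $(X_0,\alpha_0)$ be a compact cscK manifold. Let $X$ be a sufficiently small deformation of $X_0$, and let $\alpha$ be a Kähler class on $X$ sufficiently close to $\alpha_0$. Let $\sigma$ be any holomorphic Poisson structure on $X$ satisfying $(*)$ such that $(X,\sigma,\alpha)$ is Poisson K-polystable. Then for all sufficiently small $\lambda\ne0$ the class $\alpha$ contains a cscGK structure with Poisson tensor $\lambda\sigma$.*

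The neighbourhood of $(X_0,\alpha_0)$ is independent of $\sigma$. The theorem covers all cscK manifolds, all manifolds with a smooth test configuration degenerating to one, and the K-unstable pairs near them. In the last case the solutions cannot be obtained by perturbing a cscK metric in $\alpha$, since there is none. For instance:

**Theorem 6.2.** *Let $X$ be the del Pezzo surface of degree six and $\sigma$ a general Poisson structure. Every Kähler class near $2\pi c_1(X)$ contains a cscGK structure with Poisson tensor $\lambda\sigma$ for all small $\lambda\neq0$. A general such class contains no cscK metric.*

We know of no earlier cscGK structure in a K-unstable class.

The result is perturbative, and it falls short of the whole conjecture. We do not prove the converse implication, and we do not treat pairs $(X,\alpha)$ far from the cscK locus or Poisson structures of large size.

The reduction to a finite dimensional moment map goes back to LeBrun–Simanca [LS] and Székelyhidi [Sz]. Variation of the class was studied by Sektnan–Tipler [ST], and the method was brought to generalized Kähler geometry in [APS]. There the Einstein condition is used to show that the induced symplectic form on holomorphic bivectors tames the complex structure. We show that for every cscK metric this form is Hermitian at the origin, by an argument which needs no curvature identity. We also vary the complex structure and the class, so that the Futaki invariant enters as a stability parameter in the sense of King [Ki]. The solution then need not approach the origin as $\lambda\to0$, and we need a Kempf–Ness argument which is uniform over all orbits.

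Section 1 collects preliminaries, and section 2 describes deformations of holomorphic Poisson manifolds. In section 3 we construct generalized Kähler structures whose scalar curvature is constant modulo a finite dimensional space. Section 4 solves the remaining finite dimensional equation. We prove the main theorem in section 5 and give applications in section 6.

## 1 Generalized Kähler structures of symplectic type

### 1.1 The Poisson tensor

Let $M$ be a compact connected manifold of real dimension $2n$. We regard 2-forms as maps $T\to T^*$ and bivectors as maps $T^*\to T$.

**Definition 1.1.** Let $J$ be an almost complex structure and $F$ a symplectic form taming $J$. Put $I=-F^{-1}J^*F$. The pair $(J,F)$ is a *generalized Kähler structure of symplectic type* if $J$ and $I$ are integrable. Its *Poisson tensor* is $\pi=(F^{-1})^{2,0}$, the type being taken with respect to $J$.

These are the generalized Kähler structures with one pure spinor $e^{\sqrt{-1}F}$. The tensor $\pi$ agrees up to a universal nonzero constant with the holomorphic Poisson tensor used in [ASU], [APS]. We normalize the pairing of bivectors with 2-forms by $\langle F^{-1},F\rangle=n$. Part (1) of the next lemma is a rewriting of Gualtieri's equation [Gu].

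**Lemma 1.2.** *Let $J$ be integrable, let $F$ be a symplectic form taming $J$, and put $\pi=(F^{-1})^{2,0}$.*

1. *If $\pi$ is holomorphic, then $(J,F)$ is generalized Kähler.*
2. *If $\sigma$ is a holomorphic Poisson structure, then $E=\pi-\sigma$ satisfies $[2F^{-1}-E,E]^{3,0}=0$, where the bracket is the Schouten bracket.*
3. *If $(M,J)$ is Kähler and $[F]$ has type $(1,1)$, then $\int_M\langle\pi,\eta\rangle F^n=0$ for every holomorphic 2-form $\eta$.*

*Proof.* (1) For a $(1,0)$-form $\gamma$ we have $I(F^{-1}\gamma)=-\sqrt{-1}F^{-1}\gamma$. So $T^{0,1}_I$ is spanned by the Hamiltonian vector fields of local $J$-holomorphic coordinates $z^i$. The bracket of two of these is, up to sign, the Hamiltonian vector field of $\{z^i,z^j\}$. This function is a component of $\pi$, hence holomorphic. Thus $T_I^{0,1}$ is involutive.

(2) The bivector $\Pi=F^{-1}-E$ has $(2,0)$-part $\sigma$. Since $\sigma$ is holomorphic, $\Pi$ and $\sigma$ have the same Jacobiator on three holomorphic coordinates, so $[\Pi,\Pi]^{3,0}=0$. Now use $0=[F^{-1},F^{-1}]=[\Pi,\Pi]+[2F^{-1}-E,E]$.

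(3) We have $\langle\pi,\eta\rangle F^n=n\,\eta\wedge F^{n-1}$, and $[\eta][F]^{n-1}=0$ by type. q.e.d.

When $\pi$ is holomorphic, $\langle\pi,\eta\rangle$ is constant. So (3) shows that $(*)$ is necessary.

### 1.2 Scalar curvature as a moment map

Fix a symplectic form $\omega$, and let $\mathcal T_\omega$ be the space of almost complex structures tamed by $\omega$. It is the space of almost generalized complex structures $\mathcal J$ which form an almost generalized Kähler pair with $\mathcal J_\omega$. After identifying $T^*$ with $T$ by $\omega$, the correspondence is [ASU, section 2]
$$\mathcal J=\begin{pmatrix}P&Q\\-Q&P\end{pmatrix},\qquad P=-2(I+J)^{-1},\quad Q=(J-I)(I+J)^{-1}.$$
Goto's Kähler form $\Omega$ on $\mathcal T_\omega$ has complex structure $\dot{\mathcal J}\mapsto\mathcal J\dot{\mathcal J}$, and its metric is a positive multiple of $\int\operatorname{tr}(\dot{\mathcal J}^2)\,\omega^n$.

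Let $J$ be compatible with $\omega$, and split a tangent vector as $\dot J=A=A_++A_-$ into symmetric and skew parts. Then $\dot I=A_+-A_-$, $\dot P=A_+$ and $\dot Q=JA_-$. Hence $\operatorname{tr}\dot{\mathcal J}^2=2|A|^2$, and $\mathcal J\dot{\mathcal J}$ corresponds to $JA$. So at such a point $\Omega$ is the Kähler form of the $L^2$ metric for the complex structure $A\mapsto JA$, up to a positive factor.

**Theorem 1.3** ([Go2], [ASU]). *For every symplectic form $F$ taming an almost complex structure $J$ there is a function $S(J,F)$, depending smoothly on the 2-jet of $(J,F)$ and natural under diffeomorphisms, with the following properties.*

1. *For a Hamiltonian vector field $\xi$ of $\omega$, with Hamiltonian $h_\xi$ of mean zero, put $\langle\mu(J),\xi\rangle=c\int_M h_\xi\,S(J,\omega)\,\omega^n$, where $c\ne0$ is a universal constant. Then $\mu$ is an equivariant moment map on $\mathcal T_\omega$, that is, $d\langle\mu,\xi\rangle=\Omega(\xi\cdot J,\,\cdot\,)$ with $\xi\cdot J=-L_\xi J$.*
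2. *If $(J,F)$ is generalized Kähler, then $S$ is its generalized scalar curvature. If it is Kähler, $S$ is the usual scalar curvature.*

### 1.3 Poisson K-stability

We follow [APS]. A Kähler test configuration $\mathcal X\to\mathbb P^1$ for $(X,\alpha)$, in the sense of [DR], [SD], is *Poisson* if $\sigma$ extends to a $\mathbb C^*$-invariant Poisson structure tangent to the fibres. The triple $(X,\sigma,\alpha)$ is *Poisson K-polystable* if every Poisson test configuration has nonnegative Donaldson–Futaki invariant, and this invariant vanishes only when the central fibre is isomorphic to $(X,\sigma,\alpha)$. The condition is unchanged when $\sigma$ is multiplied by $\lambda\neq0$. We shall use it only for smooth test configurations.

## 2 Deformations of holomorphic Poisson structures

From now on $X_0=(M,J_0)$ carries a cscK metric $\omega_0\in\alpha_0$. Types, adjoints and harmonic forms refer to $(J_0,\omega_0)$ unless stated otherwise.

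Let $K$ be the connected group of Hamiltonian isometries. Its complexification $G$ acts on $X_0$ by biholomorphisms. Let $\mathcal P$ be the space of real Killing potentials, including the constants, so that $\mathcal P/\mathbb R\cong\mathfrak k$. The linearized scalar curvature operator on Kähler potentials is self-adjoint and elliptic of order four, with kernel $\mathcal P$ [LS]. Put
$$V=\mathcal H^{0,1}(T^{1,0})\oplus H^0(X_0,\wedge^2T^{1,0}),$$
where $\mathcal H$ denotes harmonic forms. We write its points as $x=(t,v)$. The linear action of $K$ on $V$ extends to $G$.

Kuranishi's construction [Ku] gives $\varphi_t\in\Omega^{0,1}(T^{1,0})$ for small $t$, holomorphic and $K$-equivariant in $t$, with derivative the identity at $0$. Let $J_t$ be the almost complex structure whose $(0,1)$-bundle is the graph of $\varphi_t$. Every integrable structure near $J_0$ is isomorphic to some $J_t$ with $t$ small, by a diffeomorphism isotopic to the identity.

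Define $q_t:T\otimes\mathbb C\to T^{1,0}$ by $q_t(w'+w'')=w'-\varphi_tw''$, where $w'$ and $w''$ have types $(1,0)$ and $(0,1)$. Its kernel is the $(0,1)$-bundle of $J_t$. So it identifies $(2,0)$-bivectors of $J_t$ with sections $p$ of $\wedge^2T^{1,0}$. For integrable $J_t$, the holomorphic bivectors correspond to the solutions of a linear equation $D_tp=0$, where $D_t-\bar\partial$ is a first order operator linear in $\varphi_t$. The Poisson condition becomes $[p,p]=0$.

For small $t$ the equation $\bar\partial^*D_tp=0$ has a unique solution $p_x$ with harmonic part $v$. It is linear in $v$, and holomorphic and $K$-equivariant in $x$. Let $\pi_x$ be the corresponding $(2,0)$-bivector of $J_t$, and write $X_x=(M,J_t)$. If $J_t$ is integrable, every holomorphic bivector on $X_x$ equals $\pi_{(t,v)}$ for some $v$.

Let $B$ be a small $K$-invariant ball about $0\in V$. Let $\mathcal Z\subset B$ be the set where $J_t$ is integrable and $\pi_x$ is a holomorphic Poisson structure. It is $K$-invariant and is cut out by holomorphic equations. For $x\in\mathcal Z$ the manifold $X_x$ is Kähler, and its Hodge decomposition depends continuously on $x$. For $\alpha\in H^2(M,\mathbb R)$ put
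$$\mathcal Z_\alpha=\{x\in\mathcal Z:\ \alpha\text{ has type }(1,1)\text{ on }X_x,\text{ and }\pi_x\text{ satisfies }(*)\}.$$
This set is closed in $B$.

**Lemma 2.1.** *Let $x\in\mathcal Z_\alpha$, and let $g_s$ be a path in $G$ with $g_0=1$ and $g_sx\in B$. Then $y=g_sx$ lies in $\mathcal Z_\alpha$, and $(X_y,\pi_y,\alpha)\cong(X_x,\pi_x,\alpha)$.*

*Proof.* Let $U$ be the component of $\{g\in G:gx\in B\}$ containing $1$. It contains $K$. The holomorphic equations of $\mathcal Z$ hold on $Kx$, so they hold on $Ux$ by the identity theorem.

Since $\varphi$ and $p$ depend holomorphically on the parameter, $M\times U\to U$ is a holomorphic family of Poisson manifolds. The diagonal action of $K$ preserves the complex and Poisson structures of the total space. Its generators give holomorphic Poisson vector fields whose projections span the tangent spaces of $U$ over $\mathbb C$. Their flows trivialize the family locally. Thus any two fibres are isomorphic by a diffeomorphism isotopic to the identity, and such a diffeomorphism preserves $\alpha$. q.e.d.

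## 3 Stability theorem modulo Killing potentials

For $\alpha$ near $\alpha_0$ let $\omega_\alpha$ be its harmonic representative. This is a $K$-invariant symplectic form. The action of $K$ is Hamiltonian for $\omega_\alpha$, because a Hamiltonian action on a compact symplectic manifold is equivariantly formal.

**Theorem 3.1.** *For $(\alpha,x)$ near $(\alpha_0,0)$ there is a smooth $K$-equivariant family of symplectic forms $F(\alpha,x)=\omega_\alpha+da(\alpha,x)$ taming $J_t$, with $a(\alpha_0,0)=0$, such that:*

1. *$S(J_t,F(\alpha,x))\in\mathcal P$;*
2. *if $x\in\mathcal Z_\alpha$, then $(J_t,F(\alpha,x))$ is generalized Kähler with Poisson tensor $\pi_x$.*

*Proof.* Fix a Hölder exponent $\gamma$. The unknowns are a $(0,1)$-form $\zeta$ of class $C^{5,\gamma}$ orthogonal to the harmonic forms, and a real function $u$ of class $C^{6,\gamma}$ orthogonal to $\mathcal P$. Put
$$a=\zeta+\bar\zeta+d^cu,\qquad F=\omega_\alpha+da,\qquad E=(\wedge^2q_t)F^{-1}-p_x.$$
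Thus $E$ represents the difference between $\pi_x$ and the $(2,0)$-part of $F^{-1}$ for $J_t$. For a section $E$ of $\wedge^2T^{1,0}$ write $E^\flat=-\omega_0E\omega_0$, which is a $(0,2)$-form. We solve
$$\bar\partial^*E^\flat+\bar\partial\bar\partial^*\zeta=0,\qquad S(J_t,F)\equiv0\pmod{\mathcal P}.\tag{3.1}$$

At $(\alpha,x,\zeta,u)=(\alpha_0,0,0,0)$ the derivative of $E^\flat$ in $(\zeta,u)$ is $\dot F^{0,2}=\bar\partial\dot\zeta$. So the linearization of (3.1) is triangular. Its diagonal entries are the Dolbeault Laplacian on $\dot\zeta$ and the linearized scalar curvature operator on $\dot u$. Both are isomorphisms on the complements chosen above. The implicit function theorem gives a unique small solution, which is $K$-equivariant by uniqueness. The system is elliptic in the sense of Douglis and Nirenberg, so the solution is smooth, jointly in the parameters and the point of $M$. This proves (1).

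Let $x\in\mathcal Z_\alpha$. We show that $E=0$. Below, $\delta$ denotes quantities tending to zero as $(\alpha,x)\to(\alpha_0,0)$.

The two terms in the first equation of (3.1) are $L^2$-orthogonal, so $\bar\partial^*E^\flat=0$.

Lemma 1.2(2), applied on $X_x$, is a first order equation for $E$, which we regard as linear by counting the first $E$ in the bracket among the coefficients. These coefficients tend uniformly to those of $2[\omega_0^{-1},E]^{3,0}$. As $\omega_0$ is parallel, this expression is a nonzero constant multiple of $\bar\partial E^\flat$ with indices raised. Hence $\|\bar\partial E^\flat\|_{L^2}\le\delta\|E\|_{W^{1,2}}$.

By Lemma 1.2(3) and $(*)$, the bivector represented by $E$ pairs to zero, after integration against $F^n$, with every holomorphic 2-form on $X_x$. These forms converge to the holomorphic 2-forms on $X_0$, whose conjugates are the harmonic $(0,2)$-forms. So the harmonic part of $E^\flat$ has norm at most $\delta\|E\|_{L^2}$.

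The elliptic estimate for $\bar\partial+\bar\partial^*$ now gives $\|E\|_{W^{1,2}}\le C\delta\|E\|_{W^{1,2}}$, and therefore $E=0$. Lemma 1.2(1) proves (2). q.e.d.

Moser's argument for the path $\omega_\alpha+s\,da$ gives diffeomorphisms $\psi=\psi(\alpha,x)$ with $\psi^*F(\alpha,x)=\omega_\alpha$. Define
$$\Phi_\alpha:B\to\mathcal T_{\omega_\alpha},\quad\Phi_\alpha(x)=\psi^*J_t,\qquad\qquad\nu_\alpha=(\mu\circ\Phi_\alpha)|_{\mathfrak k}:B\to\mathfrak k^*.$$
The map $\Phi_\alpha$ is $K$-equivariant, so $\nu_\alpha$ is an equivariant moment map for $\Phi_\alpha^*\Omega$. Put $\chi_\alpha=\nu_\alpha(0)$. This is a $K$-invariant element of $\mathfrak k^*$, continuous in $\alpha$, and $\chi_{\alpha_0}=0$.

**Proposition 3.2.** *There is a $K$-invariant Hermitian inner product on $V$, with Kähler form $\Omega_0$, such that the following hold when $B$ is a sufficiently small ball for it and $\alpha$ is near $\alpha_0$.*

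1. *If $\nu_\alpha(x)=0$, then $S(J_t,F(\alpha,x))$ is constant.*
2. *$\nu_\alpha$ is a moment map for a closed $K$-invariant 2-form $\Omega_1$ on $B$ with $|(\Omega_1-\Omega_0)(w,w')|\le\frac12|w||w'|$.*

*Proof.* (1) The pairing $(f,\xi)\mapsto\int h_\xi\,\psi^*f\,\omega_\alpha^n$ between $\mathcal P/\mathbb R$ and $\mathfrak k$ is nondegenerate at $(\alpha_0,0)$, hence nearby. Since $S(J_t,F)\in\mathcal P$, the claim follows.

(2) We compute $\Phi_{\alpha_0}^*\Omega$ at the origin. Let $\mathcal U$ be the space of tensors $L_\xi J_0$ with $\xi$ Hamiltonian, and put $W=\mathcal U+J_0\mathcal U$. This is the image of an operator with injective symbol. So the tangent space of $\mathcal T_{\omega_0}$ at $J_0$ is the orthogonal sum of complex subspaces $W\oplus W^\perp$.

Since $S(J_0,\omega_0)$ is constant, Theorem 1.3 shows that $\mathcal U$ is isotropic. Its $\Omega$-orthogonal complement is therefore $\mathcal U\oplus W^\perp$. On this space $\Omega$ depends only on the components in $W^\perp$.

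Let $\dot x=(\dot t,\dot v)\in V$, and let dots denote derivatives in this direction at $(\alpha_0,0)$. By Theorem 3.1(1), $\dot S\in\mathcal P$. Apply the moment map identity to the Killing field with potential $\dot S$. This field preserves $J_0$, so $\dot S$ is constant. Applying the identity to all Hamiltonian fields, we find $\dot\Phi\in\mathcal U\oplus W^\perp$. It is thus enough to study the component $\dot\Phi^\perp\in W^\perp$.

We have
$$\dot\Phi=\dot J+L_YJ_0+L_{Y'}J_0,\qquad i_Y\omega_0=-(\dot\zeta+\overline{\dot\zeta}),\quad i_{Y'}\omega_0=-d^c\dot u.$$
The last term lies in $W$. The term $\dot J$ is complex linear in $\dot t$. The tensor $E$ is holomorphic in $x$ for fixed $F$, and $\dot u$ does not occur in the linearization of the first equation of (3.1). Hence $\dot\zeta$ is complex linear in $\dot x$. So are $Y^{1,0}$ and $L_YJ_0$, because $L_{J_0Y}J_0=J_0L_YJ_0$.

Therefore $\dot x\mapsto\dot\Phi^\perp$ is complex linear. At the origin, $\Phi_{\alpha_0}^*\Omega$ is the Kähler form of the semidefinite Hermitian form $\|\dot\Phi^\perp\|^2$.

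Suppose that $\dot\Phi^\perp=0$, that is, $\dot\Phi\in W$. Elements of $W$ are Lie derivatives of $J_0$, so the harmonic form $\dot t$ is $\bar\partial$-exact and vanishes. Elements of $W$ also preserve compatibility with $\omega_0$ to first order, so $\dot F^{0,2}=\bar\partial\dot\zeta=0$. The linearization of $\bar\partial^*E^\flat=0$ then gives $\bar\partial^*\dot v^\flat=0$. Since $\dot v$ is holomorphic, $\dot v^\flat$ is also $\bar\partial$-closed. It is thus harmonic, and so is fixed by $K$. We conclude that the kernel of the Hermitian form lies in $V^K$.

Pull back a Hermitian inner product on $V^K$ by the invariant projection $V\to V^K$, and add its Kähler form to $\Phi_\alpha^*\Omega$. Call the sum $\Omega_1$. The added form has zero contraction with the generators of $K$, so $\nu_\alpha$ is still a moment map. The value $\Omega_0$ of $\Omega_1$ at $(\alpha_0,0)$ is a positive Hermitian form. The estimate follows by continuity. q.e.d.

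## 4 Zeros of the moment map

This section is finite dimensional. A compact connected group $K$ acts unitarily on $V$, with complexification $G$. We write $\Omega_0(w,w')=\operatorname{Re}\langle\sqrt{-1}w,w'\rangle$, and $B_\rho$ for the open ball of radius $\rho$.

Let $\Omega_1$ be a closed invariant 2-form on $B_r$ satisfying the estimate of Proposition 3.2(2). Let $\nu_1$ be an equivariant moment map for it, and put $\chi=\nu_1(0)$. Define $\nu_0$ on all of $V$ by
$$\langle\nu_0(z),\xi\rangle=\chi(\xi)+\tfrac12\Omega_0(\xi z,z).$$
For $0\le\tau\le1$, the map $\nu_\tau=(1-\tau)\nu_0+\tau\nu_1$ is a moment map for $\Omega_\tau=(1-\tau)\Omega_0+\tau\Omega_1$, and
$$\Omega_\tau(w,\sqrt{-1}w)\ge\tfrac12|w|^2.\tag{4.1}$$
Integrating the moment map identity along the segment from $0$ to $z$ gives
$$\langle\nu_\tau(z),\xi\rangle=\chi(\xi)\ \text{ if }\xi z=0,\qquad|\langle\nu_1(z)-\nu_0(z),\xi\rangle|\le\tfrac14|z|\,|\xi z|.\tag{4.2}$$

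For $\xi\in\mathfrak k$ write $z_\xi=\lim_{s\to+\infty}\exp(s\sqrt{-1}\xi)z$ when the limit exists. In that case the norm is nonincreasing along the ray, and $\xi z_\xi=0$.

**Definition 4.1.** A nonempty set $\mathcal S\subset V$ is *$\chi$-polystable* if, whenever $y\in\mathcal S$ and $y_\xi$ exists, we have $\chi(\xi)\ge0$, and $y_\xi\in\mathcal S$ in case $\chi(\xi)=0$.

**Proposition 4.2.** *There is $\varepsilon>0$, depending only on $K$, $V$ and $r$, with the following property. If $|\chi|<\varepsilon^2$ and $\mathcal S\subset B_\varepsilon$ is $\chi$-polystable, then there are $y\in\mathcal S$ and a path $g_s$, $0\le s\le1$, in $G$ with $g_0=1$, $g_sy\in B_r$ and $\nu_1(g_1y)=0$.*

*Proof.* *Step 1: reduction to a stable point.* Choose $y\in\mathcal S$ whose stabilizer in $K$ has the largest rank. Let $T$ be a maximal torus of this stabilizer and $H$ its centralizer in $K$. Definition 4.1 applied to $\pm\xi\in\mathfrak t$ gives $\chi|_{\mathfrak t}=0$.

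For $z\in V^T\cap B_r$, the element $\nu_\tau(z)$ is $T$-invariant, so it vanishes on the orthogonal complement of $\mathfrak h$. It vanishes on $\mathfrak t$ by (4.2). Thus we may work with $K'=H/T$ and its complexification $G'$ acting on $V^T$. A zero of the moment map for $K'$ is a zero for $K$. Moreover,
$$\chi(\xi)>0\quad\text{for every nonzero }\xi\in\mathfrak k'\text{ such that }y_\xi\text{ exists}.\tag{4.3}$$
Indeed, otherwise $y_\xi$ would be a point of $\mathcal S$ fixed by a torus of larger rank.

*Step 2: the linear problem.* Let $\ell:G'\to\mathbb R$ be the homomorphism with $\ell(k\exp(\sqrt{-1}\xi))=\chi(\xi)$ for $k\in K'$. For $z\in V^T$ consider the Kempf–Ness function
$$\Psi_z(g)=\tfrac14|gz|^2+\ell(g)$$
on the nonpositively curved space $K'\backslash G'$. It is geodesically convex, and its gradient at $g$ has norm $|\nu_0(gz)|$.

The function $|\exp(s\sqrt{-1}\xi)z|^2$ is a sum of exponentials in $s$ with positive coefficients. Hence, for $b\geq0$,
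$$\Psi_z(\exp(s\sqrt{-1}\xi))\le C-bs\ \text{ for all }s\ge0\quad\Longrightarrow\quad z_\xi\text{ exists and }\chi(\xi)\le-b.\tag{4.4}$$
A noncompact sublevel set of a convex function contains a geodesic ray. So by (4.3) and (4.4), all sublevel sets of $\Psi_y$ are compact. This has three consequences.

(a) $\Psi_y$ has a minimum. Thus $\nu_0(y_0)=0$ for some $y_0=\exp(\sqrt{-1}\eta)y$.

(b) The gradient of $\Psi_y$ is bounded away from zero outside a compact set. Thus $|\nu_0|$ has a positive lower bound on $\overline{G'y}\setminus G'y$.

(c) If $z\in G'y$ and $0\neq\eta\in\mathfrak k'$, then $\eta z\ne0$. Otherwise $\Psi_y$ would be affine along a complete geodesic.

*Step 3: the size of $y_0$.* Put $m=\nu_0-\chi$. We claim that
$$|z|^2\le C\Big(|m(z)|+\inf_{g\in G}|gz|^2\Big)\qquad(z\in V),$$
with $C$ depending only on $K$ and $V$. If not, by homogeneity there are unit vectors $z_j\to z$ and $g_j\in G$ with $m(z)=0$ and $g_jz_j\to0$. Every invariant polynomial without constant term then vanishes at $z$, so $0\in\overline{Gz}$. But $m(z)=0$ means that $z$ has minimal norm in its orbit [KN]. This is a contradiction.

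Hence $|y_0|^2\le C(|\chi|+|y|^2)$. Choose $\varepsilon$ so that $|y|$ and $|y_0|$ are less than $r/2$. By convexity of the squared norm, the path $\exp(s\sqrt{-1}\eta)y$, $0\le s\le1$, stays in $B_{r/2}$.

*Step 4: the continuity path.* Let $z\in G'y\cap B_r$. By (4.1) and (c), there is a unique $\eta=\eta(\tau,z)\in\mathfrak k'$ with
$$\Omega_\tau(\xi z,\sqrt{-1}\eta z)=-\langle\nu_1(z)-\nu_0(z),\xi\rangle\qquad\text{for all }\xi\in\mathfrak k'.$$
Solve $\dot z=\sqrt{-1}\eta z$ on the orbit, with $z(0)=y_0$. Then $\nu_\tau(z(\tau))=0$ as long as the solution exists.

Taking $\xi=\eta$ and using (4.1) and (4.2), we get $|\dot z|\le\frac12|z|$. So $|z(\tau)|\le e^{1/2}r/2<r$. If the solution is defined on $[0,\tau^*)$ with $\tau^*\le1$, it therefore converges to a point $z^*\in\overline{G'y}\cap B_r$ with $\nu_{\tau^*}(z^*)=0$.

*Step 5: the limit lies in the orbit.* Suppose that $z^*_\xi$ exists. By (4.1), $\langle\nu_{\tau^*},\xi\rangle$ is nondecreasing along the ray from $z^*$ to $z^*_\xi$. It starts at $0$, and it ends at $\chi(\xi)$ by (4.2). Thus $\chi(\xi)\ge0$.

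Now assume $z^*\notin G'y$. By (b), the gradient of $\Psi_{z^*}$ has norm at least some $b>0$ everywhere. Its minimum on the geodesic ball of radius $R$ about $1$ is then attained on the boundary, and is at most $\Psi_{z^*}(1)-bR$. Using convexity and letting $R\to\infty$, we find a unit vector $\xi$ satisfying the hypothesis of (4.4). Then $z_\xi^*$ exists and $\chi(\xi)<0$, a contradiction.

So $z^*\in G'y$. The orbit is an embedded submanifold, and the solution therefore continues to $\tau=1$. Lifting the paths of Steps 3 and 4 to $G$ finishes the proof. q.e.d.

## 5 Proof of the main theorem

We apply section 4 with $B=B_r$, $\nu_1=\nu_\alpha$ and $\chi=\chi_\alpha$. We decrease $\varepsilon$ so that $(t,0)\in B$ whenever $(t,v)\in B_\varepsilon$, and we take $\alpha$ so close to $\alpha_0$ that $|\chi_\alpha|<\varepsilon^2$.

If $(t,v)\in\mathcal Z_\alpha\cap B_\varepsilon$, then $(t,0)\in\mathcal Z_\alpha$. By Theorem 3.1, $F(\alpha,(t,0))$ is then a Kähler form on $(M,J_t)$ in the class $\alpha$.

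**Lemma 5.1.** *Let $y\in\mathcal Z_\alpha\cap B_\varepsilon$, and let $\xi\in\mathfrak k$ be an integral element such that $y'=y_\xi$ exists. Then $y'\in\mathcal Z_\alpha$, and $(X_y,\pi_y,\alpha)$ has a smooth Poisson test configuration with central fibre $(X_{y'},\pi_{y'},\alpha)$. Its Donaldson–Futaki invariant is a positive multiple of $\chi_\alpha(\xi)$.*

*Proof.* Let $\rho:\mathbb C^*\to G$ be the homomorphism with $\rho(e^{-s})=\exp(s\sqrt{-1}\xi)$. The map $w\mapsto\rho(w)y$ extends holomorphically to $w=0$, and it sends a neighbourhood $\Delta$ of the closed unit disc into $B_\varepsilon$. Its image lies in $\mathcal Z_\alpha$, by Lemma 2.1 and closedness.

We obtain a holomorphic family of Poisson manifolds $M\times\Delta\to\Delta$ with a circle action. The complexified action trivializes the family away from $w=0$. Gluing with $X_y\times(\mathbb P^1\setminus\{0\})$ gives a smooth $\mathbb C^*$-equivariant family $f:\mathcal X\to\mathbb P^1$, with an invariant Poisson structure tangent to the fibres.

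As a smooth bundle, $\mathcal X$ is obtained by clutching with a Hamiltonian circle action. So $\alpha$ extends to a class $\mathcal A\in H^2(\mathcal X,\mathbb R)$. The sheaves $R^qf_*\mathcal O$ are locally free, and $R^1f_*\mathcal O$ is trivial because the Hodge structure of the fibres is constant. Hence $H^2(\mathcal X,\mathcal O)=H^0(\mathbb P^1,R^2f_*\mathcal O)$. The class $\mathcal A$ has type $(1,1)$ on every fibre, so it maps to zero in this group and is represented by a closed real $(1,1)$-form. Using the $\partial\bar\partial$-lemma on the fibres and a partition of unity on the base, we make this form positive on the fibres. Adding a large multiple of the Fubini–Study form of $\mathbb P^1$ makes it Kähler. Thus $\mathcal X$ is a Poisson test configuration.

The Donaldson–Futaki invariant of a smooth test configuration is, up to a positive factor, the limit slope of the Mabuchi energy along a compatible ray. This slope is the Futaki invariant of the central fibre [DR], [SD]. On Kähler structures $\mu$ is the Fujiki–Donaldson moment map. With our convention $\Omega(A,JA)>0$, the number $\langle\mu,\xi\rangle$ is a positive multiple of the derivative of the Mabuchi energy in the direction $J(\xi\cdot J)$, which is the direction of the ray $\exp(s\sqrt{-1}\xi)$.

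Write $y'=(t',v')$. The Kähler form $F(\alpha,(t',0))$ on the central fibre is $\xi$-invariant. So the invariant is a positive multiple of $\langle\nu_\alpha(t',0),\xi\rangle$, which equals $\chi_\alpha(\xi)$ by (4.2). q.e.d.

**Theorem 5.2.** *Let $X_0=(M,J_0)$ be a compact manifold with a cscK metric in the class $\alpha_0$. There are neighbourhoods of $J_0$, in the $C^\infty$ topology, and of $\alpha_0$ in $H^2(M,\mathbb R)$, with the following property. Let $X=(M,J)$ be a complex manifold and $\alpha$ a Kähler class on $X$, with $J$ and $\alpha$ in these neighbourhoods. Let $\sigma$ be a holomorphic Poisson structure on $X$ satisfying $(*)$, and assume that $(X,\sigma,\alpha)$ is Poisson K-polystable. Then there is $\lambda_0>0$ such that, for $0<|\lambda|<\lambda_0$, the class $\alpha$ contains a cscGK structure on $X$ with Poisson tensor $\lambda\sigma$.*

*Proof.* By section 2 we may assume that $J=J_t$ with $|(t,0)|<\varepsilon/2$, and that $\sigma=\pi_{(t,v)}$. Then $\lambda\sigma=\pi_x$ with $x=(t,\lambda v)$, and $x\in\mathcal Z_\alpha\cap B_\varepsilon$ for small $\lambda$. Fix such a $\lambda\ne0$ and put
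$$\mathcal S=\{y\in\mathcal Z_\alpha\cap B_\varepsilon:\ (X_y,\pi_y,\alpha)\cong(X,\lambda\sigma,\alpha)\}.$$

We check that $\mathcal S$ is $\chi_\alpha$-polystable. Let $y\in\mathcal S$, and suppose that $y_\xi$ exists. Choose a maximal torus of $K$ whose Lie algebra contains $\xi$. In this Lie algebra, consider the set $\mathcal C$ of elements on which each weight occurring in $y$ has the same sign as on $\xi$. It is a relatively open rational polyhedral cone, and every element of it gives the same limit $y_\xi$.

By Lemma 5.1 and Poisson K-polystability, $\chi_\alpha\ge0$ at the integral points of $\mathcal C$, and hence on all of $\mathcal C$. If $\chi_\alpha(\xi)=0$, then $\chi_\alpha$ vanishes on $\mathcal C$. An integral point of $\mathcal C$ then gives a Poisson test configuration with zero invariant. Its central fibre is isomorphic to $(X,\lambda\sigma,\alpha)$, so $y_\xi\in\mathcal S$.

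Proposition 4.2 now gives $y\in\mathcal S$ and a zero $z=g_1y$ of $\nu_\alpha$. By Lemma 2.1, $z\in\mathcal Z_\alpha$ and $(X_z,\pi_z,\alpha)\cong(X,\lambda\sigma,\alpha)$. By Theorem 3.1, $F(\alpha,z)$ is a generalized Kähler structure on $X_z$ with Poisson tensor $\pi_z$. Its scalar curvature is constant by Proposition 3.2(1). q.e.d.

## 6 Applications

### 6.1 Poisson structures on cscK manifolds

When the complex structure is fixed, the hypothesis can be checked in the representation $H^0(X_0,\wedge^2T^{1,0})$ of $G$.

**Theorem 6.1.** *Let $(X_0,\alpha_0)$ be a compact cscK manifold, and let $\sigma$ be a holomorphic Poisson structure on $X_0$ satisfying $(*)$.*

1. *If the orbit $G\sigma$ is closed, then $\alpha_0$ contains a cscGK structure with Poisson tensor $\lambda\sigma$ for all small $\lambda$.*
2. *If moreover $\sigma$ has finite stabilizer in $G$, the same holds for every Kähler class $\alpha$ near $\alpha_0$ and all small $\lambda\ne0$.*

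*Proof.* Take $t=0$ and $\mathcal S=G(\lambda\sigma)\cap B_\varepsilon$, which is nonempty for small $\lambda$. Since $G$ acts on $X_0$ by biholomorphisms which are trivial on cohomology, all points of $\mathcal S$ lie in $\mathcal Z_\alpha$ and represent isomorphic triples.

In case (1) we have $\chi_{\alpha_0}=0$, and limits stay in the closed orbit. In case (2) the orbit map is proper, so $y_\xi$ exists only for $\xi=0$. In both cases $\mathcal S$ is $\chi_\alpha$-polystable. The last paragraph of the proof of Theorem 5.2 now applies. q.e.d.

For example, every Kähler class on a generalized flag manifold contains a homogeneous metric, which has constant scalar curvature, and there are no holomorphic 2-forms. So part (1) applies to every Kähler class and every Poisson structure with closed orbit on these manifolds.

### 6.2 K-unstable classes

**Theorem 6.2.** *Let $X$ be the blow-up of $\mathbb CP^2$ at three non-collinear points, and let $\sigma\in H^0(X,K_X^{-1})$ be general. Every Kähler class near $2\pi c_1(X)$ contains a cscGK structure with Poisson tensor $\lambda\sigma$ for all small $\lambda\neq0$. A general such class has nonzero Futaki invariant, and so contains no cscK metric.*

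*Proof.* The surface $X$ is Kähler–Einstein [TY], with $G=(\mathbb C^*)^2$ and $h^{2,0}=0$. Every section of $K_X^{-1}$ is Poisson. The weights of $H^0(X,K_X^{-1})$ are the vertices and the centre of the anticanonical hexagon. If the six vertex components of $\sigma$ are nonzero, then its orbit is closed and its stabilizer is finite. Theorem 6.1(2) gives the first assertion.

For the second, cut the corners $(1,1)$ and $(-1,-1)$ off the square $[-1,1]^2$, by triangles with legs $a$ and $b$ respectively. The resulting hexagon $\Delta$ defines a Kähler class on $X$, which is anticanonical when $a=b=1$. By [Do], the Futaki invariant of the linear function $l=x_1+x_2$ is proportional to
$$|\Delta|\int_{\partial\Delta}l-|\partial\Delta|\int_\Delta l,$$
where the boundary carries the lattice measure. We have
$$|\Delta|=4-\tfrac12(a^2+b^2),\qquad|\partial\Delta|=8-a-b,$$
$$\int_{\partial\Delta}l=2(b-a),\qquad\int_\Delta l=(b-a)\Big(a+b-\tfrac13(a^2+ab+b^2)\Big).$$
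So the expression equals $(b-a)q(a,b)$, where $q$ is a polynomial with $q(a,a)=2(1-a)(2-a)^2$. It is not identically zero near $(1,1)$. The Futaki invariant depends real analytically on the class, so it is nonzero on a dense open set of classes. q.e.d.
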